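\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.3cm]{geometry}
\usepackage[ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}_{\Lambda}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
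\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{The sample complexity of causal effects in graphical models\\ with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many observations are needed to estimate the value of a static or dynamic treatment regime in a causal graphical model with hidden variables, when the observable variables have many levels and relative risks are bounded. We show that for every graph the answer is governed by a single number $D$, which can be computed in polynomial time. If no single variable used to assign treatment has more than $D$ levels, a multiple of $D$ observations suffices, even when a small fraction of them is contaminated. Under any fixed amount of contamination, order $D/\log^4 D$ observations are necessary. Without contamination the sample complexity lies between $D^{1/2}$ and $D$, and neither exponent can be improved. The number $D$ never exceeds the number of strata formed by treatment and an adjustment set, and it can be exponentially smaller than this number for every adjustment set. The characterization rests on an undirected graph that joins two variables when the intersection of their families has more joint levels than there are observations. Two such variables behave as if they had a hidden common cause, and the value can be estimated when it remains identified in spite of this additional confounding.
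\end{abstract}

\section{Introduction}

This paper concerns the amount of data required for off-policy evaluation in a causal graphical model with hidden variables. Identification theory tells us whether the value of a policy is determined by the law of the observable variables \citep{tian,shpitser,huang}. It does not tell us whether the value can be learned from a sample of a given size. An identifying formula may refer to far more strata than there are observations. We would like to know when this is a defect of the formula and when it is a feature of the problem.

The question arises in the planning of an observational study. Building on \cite{henckel} and \cite{rs}, \cite{ssr} showed how to find, in a graph with hidden variables, the adjustment set with the smallest asymptotic variance among those of minimum cardinality. One reason to prefer a small adjustment set is that it lessens the curse of dimensionality \citep{coda}. However, an asymptotic variance does not reveal the sample size at which estimation becomes possible. The same is true of semiparametric efficiency bounds for graphical models \citep{bns,gpr,nabi}. Here we characterize that sample size, over all estimators and for every graph, whether or not an adjustment set exists.

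The closest earlier results are of two kinds. For one observed confounder with $d$ levels, \cite{zeng} showed that the usual estimators are uniformly consistent when $d=o(n)$, and that $d=o(n\log n)$ is necessary for any estimator. \cite{tan} report an estimator that closes the logarithmic gap, and \cite{choo} gave finite sample guarantees for a given adjustment set. For general graphs, \cite{bgkrv} showed how to learn an entire identifiable interventional distribution. Their sample size is exponential in the in-degree and in the size of the confounded components, and they asked whether the dependence on these quantities and on the number of levels can be improved. We know of no earlier upper and lower bounds for a policy value that match for every graph.

Assuming bounded relative risks, we obtain the following.
\begin{enumerate}
\item We define a graph parameter $D$, the effective cardinality. For any number of treatments, static or dynamic, we construct an estimator that needs only order $D$ observations, provided that no single variable consulted by the policy has more than $D$ levels.
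\item We show that in every graph order $D/\log^4D$ observations are necessary if a fixed fraction of the data, however small, may be contaminated. Without contamination, order $D^{1/2}$ observations are necessary, and there are graphs in which this many suffice.
\item We show that $D$ is bounded by the number of strata of treatment and any adjustment set. There are graphs in which every adjustment set contains $k$ covariates with $d$ levels each, and yet $D=d$.
\item We give a polynomial time algorithm to compute $D$.
\end{enumerate}

The definition of $D$ is a weighted version of the hedge of \cite{shpitser}, and the upper bound follows the recursion of \cite{tian}. To make that recursion stable in high dimensions we use two ideas from the theory of hypergraphs: repeated Cauchy--Schwarz \citep{gowers,towsner} and regularization by random sampling \citep{ishigami,austin}. The estimator is of the minimum distance type \citep{yatracos}. The lower bound uses perturbations whose low order terms cancel, as in \cite{evans}, together with moment matching \citep{wu}. That a small tolerance can raise a sample complexity from $D^{1/2}$ to nearly $D$ is known in distribution testing \citep{canonne}.

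Section \ref{sec:back} fixes notation and Section \ref{sec:est} states the estimation problem. Section \ref{sec:char} contains the main theorem. In Section \ref{sec:adj} we compare it with covariate adjustment, and in Section \ref{sec:alg} we compute $D$. Section \ref{sec:disc} lists open problems. All proofs are in the Supplementary Material, Section \ref{sec:supp}.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\noindent\textbf{Graphs.} Throughout, $\G$ is a directed acyclic graph (DAG) with vertex set $\bV$, and $p=\#\bV$. The parents of $v$ are $\pa(v)$, and its family is $\fa(v)=\{v\}\cup\pa(v)$. Every vertex is an ancestor of itself. For a graph $\cH$, the subgraph induced by $\bS$ is $\cH[\bS]$. We call $\bS$ connected in an undirected graph $\cH$ if $\cH[\bS]$ is connected.

\medskip\noindent\textbf{Levels.} Each vertex $v$ carries a variable $X_v$. The variables in $\bN\subset\bV$ are observable and have $d_v$ levels, where $2\le d_v<\infty$. The others are hidden and take values in arbitrary, unknown, standard Borel spaces. For these we put $d_v=\infty$. We write $d(\bS)=\prod_{v\in\bS}d_v$, with $d(\emptyset)=1$.

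\medskip\noindent\textbf{Constants.} The letters $c$ and $C$ denote positive constants that depend only on $p$ and on the bound $\Lambda$ introduced in Section \ref{sec:est}. They may change from line to line.

\subsection{Causal graphical models}

A network $M$ assigns to each vertex a conditional law $P_v(\cdot\mid x_{\pa(v)})$. The joint law is the product of these, and $P_M$ denotes its margin over $\bN$.

Let $\bA\subset\bN$ be a set of treatments and let $Y\in\bN\setminus\bA$ be an outcome with values in $\{0,1\}$. For each $A\in\bA$ we are given a possibly empty set $\bL_A\subset\bN$ of variables used to assign $A$. Let $\G^{\pi}$ be the graph obtained from $\G$ by making $\bL_A$ the parent set of $A$, for each $A$. We assume that $\G^\pi$ is acyclic. A policy $\pi$ is a collection of known conditional laws $\pi_A(\cdot\mid x_{\bL_A})$. Its value $\chi_\pi(M)$ is the mean of the outcome when each $P_A$ is replaced by $\pi_A$ \citep{robins}. Finally, let
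\[
\bW=\an_{\G^\pi}(Y)\setminus\bA,\qquad d_*=\max\Big\{d_v: v\in\{Y\}\cup\bA\cup\bigcup_{A\in\bA}\bL_A\Big\}.
\]

\section{Non-parametric estimation of a policy value}\label{sec:est}

Fix $\Lambda\ge4\max_{A\in\bA}d_A$. The model $\cM$ consists of all networks such that
\begin{equation}\label{eq:model}
P_v(B\mid x)\le\Lambda P_v(B\mid x')\qquad\text{and}\qquad P_A(\{a\}\mid x)\ge1/\Lambda
\end{equation}
for all vertices $v$, events $B$, treatments $A$, levels $a$ and parent configurations $x,x'$. The second condition is the usual overlap assumption. The first says that relative risks are bounded. It holds, for instance, if each conditional law has a density, with respect to some unknown measure for that vertex, that lies between $\Lambda^{-1/2}$ and $\Lambda^{1/2}$. The laws of parentless covariates are unrestricted. We make no smoothness, sparsity or parametric assumptions.

A graph is rarely exactly right, so we allow for contamination in the sense of \cite{huber}. The data are $n$ independent draws from $(1-\delta)P_M+\delta P^\dagger$, where $P^\dagger$ is an arbitrary law. The minimax risk is
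\[
\cR(n,\delta)=\sup_\pi\ \inf_{\widehat\chi}\ \sup_{M\in\cM,\,P^\dagger}E\,|\widehat\chi-\chi_\pi(M)|.
\]
The sample complexity $n^*(\varepsilon,\delta)$ is the least $n$ with $\cR(n,\delta)\le\varepsilon$. The case $\delta=0$ is the exactly specified model.

\section{Graphical characterization}\label{sec:char}

\begin{definition}
The weight of a pair of distinct vertices is $w(u,v)=d\{\fa(u)\cap\fa(v)\}$. For $t\in\{1,2,\dots,\infty\}$, the family intersection graph $\cH_t$ is the undirected graph on $\bV$ in which $u$ and $v$ are adjacent if $w(u,v)\ge t$.
\end{definition}

\begin{definition}\label{def:hedge}
A hedge at level $t$ is a pair of non-empty sets $\bR\subset\bF\subset\bV$ such that
\begin{enumerate}
\item $\bR\subset\bW$ and $\bF$ contains a treatment;
\item $\bR$ and $\bF$ are both connected in $\cH_t$;
\item every vertex of $\bF\setminus\bR$ has a child in $\bF$, in the graph $\G$.
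\end{enumerate}
The effective cardinality $D$ is the largest level at which there is a hedge, and $D=1$ if there is none.
\end{definition}

In $\cH_\infty$ two vertices are adjacent when their families share a hidden variable, so a hedge at level $\infty$ is the familiar obstruction to identification. The heuristics for finite levels are as follows. If two families share many more configurations than there are observations, the two conditional laws can depend on a common erratic function of these configurations. That function cannot be learned, and it acts as a hidden confounder. The following theorem, our main result, shows that this is the only source of the curse of dimensionality.

\begin{theorem}\label{theo:main}
Let $\gamma=1/\{2^{p+1}(p+2)\}$. For every DAG, all numbers of levels, all $n\ge1$ and all $\delta\in[0,1]$, the following hold.
\begin{enumerate}
\item If $D<\infty$, then
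\[
\cR(n,\delta)\le C\left\{\delta+\left(\frac{\max(D,d_*)}{n}\right)^{\gamma}\right\}.
\]
\item If $D<\infty$ and either $n\log^4(2n)\le c\,\delta D$ or $n^2\le cD$, then $\cR(n,\delta)\ge c$.
\item If $D=\infty$, the value of some policy is not identified in $\cM$.
\end{enumerate}
In parts 2) and 3) the policy can be taken to be deterministic. If all the sets $\bL_A$ are empty, it can be any prescribed static regime.
\end{theorem}

For static regimes $d_*\le\Lambda$, so $d_*$ can be dropped. For dynamic regimes, $d_*$ involves the levels of the variables in $\bL_A$ one at a time, and not their product.

The theorem is simplest when all covariates, that is, all observable variables other than the treatments and the outcome, have $d$ levels. Define the \emph{effective dimension} $\kappa$ as in Definition \ref{def:hedge}, but taking as the weight of $u,v$ the number of covariates in $\fa(u)\cap\fa(v)$, or $\infty$ if this set contains a hidden variable. If $1\le\kappa<\infty$, then $d_*\le Cd$ and $d^\kappa\le D\le Cd^\kappa$. This gives the following corollary.

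\begin{corollary}\label{cor:dim}
Suppose $1\le\kappa<\infty$. Fix $0<\varepsilon<c$ and $0<\delta\le c\,\varepsilon$. Then, up to factors that do not depend on $d$,
\[
d^\kappa/\log^4d\ \lesssim\ n^*(\varepsilon,\delta)\ \lesssim\ d^\kappa
\qquad\text{and}\qquad
d^{\kappa/2}\ \lesssim\ n^*(\varepsilon,0)\ \lesssim\ d^\kappa .
\]
\end{corollary}

The exponent $\kappa$ remains exact if the contamination vanishes slowly, that is, if $\delta=d^{-o(1)}$. In the examples, $A$ and $Y$ are binary and the policy sets $A$ to $1$.

\begin{example}\label{ex:plain}
Let $A\to Y$, and let $Z_1,\dots,Z_k$ be parentless common parents of $A$ and $Y$, with $d$ levels each. Then $\bR=\{Y\}$ and $\bF=\{A,Y\}$ form a hedge at level $2d^k$, and $D=2d^k$. For $k=1$, Theorem 2 of \cite{zeng} shows that order $D/\log D$ observations are necessary even when $\delta=0$. To bring their model into $\cM$, replace the outcome by a Bernoulli variable with mean $1/4+Y/2$. Thus the upper exponent in Corollary \ref{cor:dim} cannot be improved at $\delta=0$.
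\end{example}

\begin{example}
Consider the napkin graph $W\to Z\to A\to Y$, with a hidden common parent of $W$ and $A$ and another of $W$ and $Y$. There is no adjustment set, and the identifying formula involves the conditional law of $(A,Y)$ in the strata of $(W,Z)$. The sets $\bR=\{Y\}$ and $\bF=\{W,Z,A,Y\}$ form a hedge at level $\max(d_W,d_Z)$. At higher levels $Z$ is isolated in $\cH_t$. Then neither $Z$ nor $W$ can belong to $\bF$, and $A$ cannot be connected to $\bW$. Hence $D=\max(d_W,d_Z)$, rather than $d_Wd_Z$.
\end{example}

\begin{example}\label{ex:root}
Let $Z_1,\dots,Z_k$, with $k\ge3$, be parentless common parents of two binary variables $B_1,B_2$, with $d$ levels each. Let $A\to B_1\to Y\leftarrow B_2$, and let $A$ and $B_2$ have a hidden common parent. The sets $\bR=\{B_1,B_2\}$ and $\bF=\bR\cup\{A\}$ form a hedge at level $d^k$. Every hedge contains $B_1$, the only child of $A$, so $D=d^k$. We show in Section \ref{sec:supp} that the value can be estimated consistently if $\delta=0$ and $n/D^{1/2}\to\infty$. Thus the lower exponent cannot be improved at $\delta=0$ either. The estimator relies on rare exact matches between observations, which a little contamination can mask.
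\end{example}

\section{Comparison with covariate adjustment}\label{sec:adj}

In this section $\bA=\{A\}$, the treatment is an ancestor of $Y$, and $\bL=\bL_A$ contains no descendant of $A$. This is the setting of \cite{ssr}. An $\bL-\bN$ dynamic adjustment set in their sense is a valid adjustment set $\bZ$ with $\bL\subset\bZ\subset\bN$.

\begin{proposition}\label{prop:adj}
Every $\bL-\bN$ dynamic adjustment set $\bZ$ satisfies $\max(D,d_*)\le d_A\,d(\bZ)$.
\end{proposition}

Equality holds in Example \ref{ex:plain}. Whenever the two sides are of the same order, Theorem \ref{theo:main} shows that no robust estimator needs substantially fewer observations than $\bZ$ has strata. In general, however, even a minimum adjustment set can be far too large.

\begin{example}\label{ex:chains}
Let $A\to Y$ and $A\leftarrow Z_i\to Z_i'\to Y$ for $i=1,\dots,k$, where all covariates are observable and have $d$ levels. Every adjustment set contains $Z_i$ or $Z_i'$ for each $i$, and so has at least $d^k$ strata. On the other hand, any two families share at most one vertex, and $\{Y\}\subset\{A,Z_1',Y\}$ is a hedge at level $d$. Hence $D=d$.
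\end{example}

The exponent $\gamma$ in Theorem \ref{theo:main} is small because the theorem covers all graphs. In Example \ref{ex:chains} one can attain the rate $(D/n)^{1/2}$ with minimax balancing weights \citep{kallus,hirshberg}, as the next result shows.

\begin{proposition}\label{prop:balance}
Suppose that $\pa(A)\subset\bN$, that $\delta=0$ and that $\pi$ sets $A$ to $a$. Let $D_0=\max_{v\ne A}d\{\fa(v)\cap\pa(A)\}$. There is a weighting estimator with $E|\widehat\chi-\chi_\pi(M)|\le C(D_0/n)^{1/2}$ for all $M\in\cM$.
\end{proposition}

\section{A polynomial time algorithm to compute $D$}\label{sec:alg}

\begin{algorithm}[ht!]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The graphs $\G$ and $\cH_t$, and the sets $\bA$ and $\bW$.}
\Output{Boolean. True if there is a hedge at level $t$.}
\For{each connected component $\bR$ of $\cH_t[\bW]$}{
$\bF=\bV$\;
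\Repeat{$\bF$ does not change}{
replace $\bF$ by the set of ancestors of $\bR$ in $\G[\bF]$\;
replace $\bF$ by the connected component of $\cH_t[\bF]$ that contains $\bR$\;
}
\lIf{$\bF\cap\bA\ne\emptyset$}{\Return{\texttt{true}}}
}
\Return{\texttt{false}}
\caption{\textbf{Test for a hedge at level $t$}}\label{algo}
\end{algorithm}

Algorithm \ref{algo} is the identification algorithm, with the edges of $\cH_t$ in the role of bidirected edges.

\begin{proposition}\label{prop:algo}\
\begin{enumerate}
\item Algorithm \ref{algo} is correct and takes $\mathcal O(p^4)$ operations. Given the weights, $D$ and $\kappa$ can be computed in $\mathcal O(p^4\log p)$ operations.
\item If there is no hedge at level $t$, each connected component of $\cH_t[\bW]$ can be reached from $\bV$ by steps of two types: deleting a vertex that has no child in the current set, and replacing the current set by one of its connected components in $\cH_t$.
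\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:disc}

We have determined, up to logarithmic factors, how the sample complexity of a policy value depends on the graph and on the numbers of levels, when a small amount of contamination is allowed. For the exactly specified model we have determined it only up to a square. Examples \ref{ex:plain} and \ref{ex:root} show that no better statement is possible in terms of $D$ alone. Finding the exact exponent for each graph at $\delta=0$ remains open.

Our constants grow rapidly with $p$, and we have not tried to optimize $\gamma$. Moreover, although $D$ can be computed in polynomial time, we have no polynomial time implementation of the estimator. It would be useful to know for which graphs the rate $(D/n)^{1/2}$ can be attained, and for which it can be attained by a fast algorithm.

The lower bounds hold in any model that contains $\cM$. The upper bound does require a condition such as \eqref{eq:model}: if $Z_i'$ may be an exact copy of $Z_i$, then Example \ref{ex:chains} contains Example \ref{ex:plain}. The sample complexity under overlap alone is a further open problem.

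\section{Supplementary Material}\label{sec:supp}

\subsection{Proofs of results in Section \ref{sec:char}: the upper bound}

This subsection uses Proposition \ref{prop:algo}, which is proved in Section \ref{sec:pfalg}. Let $\bar D=\max(D,d_*)<\infty$. Call a set $\bS$ \emph{small} if $d(\bS)\le\bar D$, and call $v$ small if $\{v\}$ is. Small vertices are observable, and subsets of small sets are small. In $\cH=\cH_{\bar D+1}$, two vertices are adjacent exactly when the intersection of their families is not small. There is no hedge at this level. Fix an integer $T\ge1$, and put $m=2^p$ and $\eta=T^{-1/(2m)}$.

A \emph{pair} $\theta$ consists of the following:
\begin{itemize}
\item a product probability measure $\mu=\bigotimes_{v\in\bV}\mu_v$, on arbitrary spaces;
\item for each $v$, two functions $f_v,f_v'$ of $x_{\fa(v)}$ with values in $[1/\Lambda,\Lambda]$, each of which integrates to one over $x_v$;
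\item a function $g$ of $x$ with values in $[0,\Lambda^p]$.
\end{itemize}
Write $Q_\bR=\prod_{v\in\bR}f_v$, $Q_\bR'=\prod_{v\in\bR}f'_v$ and $a(\theta)=\int g\,(Q_\bW-Q'_\bW)\,d\mu$.

Draw independent $X_v^{(j)}\sim\mu_v$ for $v\in\bV$ and $j\ge0$. For a vector of indices $i$, let $X^i=(X_v^{(i_v)})_{v\in\bV}$, and let $X=X^0$. The vector $O_s$ lists the following numbers, each rounded down to a multiple of $1/T$:
\begin{itemize}
\item $f_v(X^i)$ and $f'_v(X^i)$, for all $v$ and all $i\in\{0,\dots,s\}^\bV$ such that $\{u\in\fa(v):i_u=0\}$ is small;
\item $g(X^i)$, for all $i\in\{0,\dots,s\}^\bV$.
\end{itemize}
Its values lie in a finite set that does not depend on $\theta$, and $O_s$ is a subvector of $O_{s+1}$. We write $O_s(x)$ for the same vector with $x$ in place of $X$, the draws with indices $1,\dots,s$ being unchanged.

\begin{lemma}\label{lem:psi}
There is a function $\Psi$ with values in $[-1,1]$, not depending on $\theta$, such that every pair satisfies
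\[
a(\theta)\le C\,E\big[(Q_\bV-Q'_\bV)(X)\,\Psi(O_{mT})\big]+C\eta .
\]
\end{lemma}

\begin{proof}
In Steps 1 to 4, $\theta$ is random with an arbitrary finitely supported law, and the draws are made given $\theta$. Expectations include the randomness of $\theta$. Let
\[
q_{\bR,s}=E\{Q_\bR(X)\mid O_s\},\qquad q'_{\bR,s}=E\{Q'_\bR(X)\mid O_s\},\qquad \Delta_s(\bR)=E|q_{\bR,s}-q'_{\bR,s}|.
\]
The conditional means lie in $[\Lambda^{-p},\Lambda^p]$. By Jensen's inequality, $\Delta_s(\bR)$ is non-decreasing in $s$.

\medskip\noindent\emph{Step 1: choice of $s$.} The $2^{p+1}$ sequences $(q_{\bR,s})_s$ and $(q'_{\bR,s})_s$ are bounded martingales, so their increments are orthogonal and have bounded total second moment. Hence there is $s\in\{0,m,\dots,(T-1)m\}$ such that
\begin{equation}\label{eq:stable}
E|q_{\bR,s+m}-q_{\bR,s}|+E|q'_{\bR,s+m}-q'_{\bR,s}|\le CT^{-1/2}\quad\text{for all }\bR\subset\bV.
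\end{equation}
Fix this $s$ and write $q_\bR$, $q'_\bR$ and $\Delta(\bR)$ for the quantities at $s$.

\medskip\noindent\emph{Step 2: products.} Let $\bR_1,\bR_2$ be disjoint, with no edge of $\cH$ between them. We claim that
\begin{equation}\label{eq:prod}
E|q_{\bR_1\cup\bR_2}-q_{\bR_1}q_{\bR_2}|\le C\eta,
\end{equation}
and likewise for $q'$. We may assume that $\bR_2$ is not empty. Write $q_{\bR_1}=h(O_s)$, and let $\tau(O_s)$ be the sign of the difference in \eqref{eq:prod}. Define
\[
\phi(x)=\big\{Q_{\bR_1}(x)-h(O_s(x))\big\}\,\tau(O_s(x)).
\]
The left side of \eqref{eq:prod} equals $E\{\phi(X)Q_{\bR_2}(X)\}$.

Let $\bS_1,\dots,\bS_b$ be the families of the vertices of $\bR_2$. Condition on $\theta$ and on the draws with indices $1,\dots,s$, so that $\phi$ is a fixed function. Apply the Cauchy--Schwarz inequality $b$ times. At the $j$th application, hold fixed all existing copies of the coordinates in $\bS_j$ and duplicate all the other coordinates. This removes every copy of the $j$th factor of $Q_{\bR_2}$, since that factor is bounded and depends only on $x_{\bS_j}$. After removing the conditioning by Jensen's inequality, we obtain
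\begin{equation}\label{eq:cs}
\big|E\{\phi(X)Q_{\bR_2}(X)\}\big|^{2^b}\le C\,E\prod_{\omega\in\{0,1\}^b}\phi(X_{[\omega]}).
\end{equation}
Here $X_{[0]}=X$, and coordinate $u$ of $X_{[\omega]}$ is a draw from $\mu_u$ indexed by $(\omega_j:u\notin\bS_j)$, with different indices giving independent draws. There are fewer than $m$ new draws for each $u$, so we may take them from $X_u^{(s+1)},\dots,X_u^{(s+m)}$.

Let $\omega\ne0$ and choose $j$ with $\omega_j=1$. Then $X_{[\omega]}$ uses the draw with index $0$ only at coordinates in $\bS_j$. For $v\in\bR_1$ the set $\fa(v)\cap\bS_j$ is small, so the rounded value of $f_v(X_{[\omega]})$ is an entry of $O_{s+m}$. Every entry of $O_s(X_{[\omega]})$ is also an entry of $O_{s+m}$, because subsets of small sets are small. Therefore $\prod_{\omega\ne0}\phi(X_{[\omega]})$ is within $C/T$ of a function $\varphi(O_{s+m})$ with $|\varphi|\le C$. By \eqref{eq:stable}, the right side of \eqref{eq:cs} is at most
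\[
C\,E\big[(q_{\bR_1,s+m}-q_{\bR_1,s})\,\tau(O_s)\,\varphi(O_{s+m})\big]+C/T\le CT^{-1/2}.
\]
Since $2^b\le m$, this proves \eqref{eq:prod}. The proof for $q'$ is the same.

\medskip\noindent\emph{Step 3: deleting a vertex.} Let $v\in\bR$ have no child in $\bR$, and let $\bR^-=\bR\setminus\{v\}$. We claim that
\begin{equation}\label{eq:delete}
\Delta(\bR^-)\le\Delta(\bR)+C\eta.
\end{equation}
Let $\tau(O_s)$ be the sign of $q_{\bR^-}-q'_{\bR^-}$, and let $\widetilde X$ be $X$ with coordinate $v$ replaced by $X_v^{(s+1)}$. The functions $Q_{\bR^-}$ and $Q'_{\bR^-}$ do not depend on $x_v$, while $f_v$ and $f'_v$ integrate to one. Hence
\[
\Delta(\bR^-)=E\big[(Q_{\bR^-}-Q'_{\bR^-})(X)\,\tau(O_s(\widetilde X))\big]
=E\big[(Q_{\bR}-Q'_{\bR})(X)\,\tau(O_s(\widetilde X))\big].
\]
The vector $O_s(\widetilde X)$ is a function of $O_{s+1}$, so the right side is at most $\Delta_{s+m}(\bR)$. Now \eqref{eq:stable} gives \eqref{eq:delete}.

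\medskip\noindent\emph{Step 4: splitting and merging.} Let $\bR=\bR_1\cup\bR_2$, with $\bR_1,\bR_2$ as in Step 2. We claim that
\begin{equation}\label{eq:split}
\Delta(\bR_1)+\Delta(\bR_2)\le C\{\Delta(\bR)+\eta\}.
\end{equation}
We use induction on $\#\bR$; the claim is trivial for the empty set. Choose $v\in\bR$ with no child in $\bR$, say $v\in\bR_1$. The inductive hypothesis for $\bR\setminus\{v\}$ and \eqref{eq:delete} give the bound for $\Delta(\bR_2)$. The bound for $\Delta(\bR_1)$ then follows from \eqref{eq:prod} and
\[
\Lambda^{-p}|q_{\bR_1}-q'_{\bR_1}|\le|q_{\bR_1}q_{\bR_2}-q'_{\bR_1}q'_{\bR_2}|+\Lambda^p|q_{\bR_2}-q'_{\bR_2}|.
\]
In the other direction, \eqref{eq:prod} gives
\begin{equation}\label{eq:merge}
\Delta(\bR)\le C\{\Delta(\bR_1)+\Delta(\bR_2)+\eta\}.
\end{equation}
By part 2) of Proposition \ref{prop:algo}, \eqref{eq:delete} and \eqref{eq:split}, each component $\bR$ of $\cH[\bW]$ has $\Delta(\bR)\le C\{\Delta(\bV)+\eta\}$. By \eqref{eq:merge}, so does $\bW$. The rounded value of $g(X)$ is an entry of $O_s$, and therefore
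\begin{equation}\label{eq:bayes}
E\,a(\theta)\le C\Delta(\bW)+C/T\le C\Delta_{mT}(\bV)+C\eta.
\end{equation}

\medskip\noindent\emph{Step 5: one function for all pairs.} For a fixed pair, let $\nu_\theta$ be the vector with entries
\[
\nu_\theta(o)=E\big[(Q_\bV-Q'_\bV)(X)\,1\{O_{mT}=o\}\big].
\]
For a random pair, $\Delta_{mT}(\bV)=\|E\nu_\theta\|_1$. Let $\mathcal K$ be the closed convex hull of all the points $(a(\theta),\nu_\theta)$. It is a compact subset of a Euclidean space. By \eqref{eq:bayes},
\[
\max_{(a,\nu)\in\mathcal K}\ \min_{\|\Psi\|_\infty\le1}\big(a-C\langle\nu,\Psi\rangle\big)\le C\eta .
\]
The minimax theorem allows us to exchange the maximum and the minimum, which proves the lemma.
\end{proof}

For a class $\cT$ of functions, write $\|P-P'\|_\cT=\max_{\psi\in\cT}|\int\psi\,d(P-P')|$.

\begin{lemma}\label{lem:class}
For each policy there is a finite class $\cT$ of functions of the observable variables, with values in $[-1,1]$, such that $\log\#\cT\le CT^{p+1}\bar D$ and
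\[
|\chi_\pi(M)-\chi_\pi(M')|\le C\|P_M-P_{M'}\|_\cT+C\eta\quad\text{for all }M,M'\in\cM.
\]
\end{lemma}

\begin{proof}
Let $g(x)=x_Y\prod_Ad_A\,\pi_A(x_A\mid x_{\bL_A})$, where the product is over the treatments that are ancestors of $Y$ in $\G^\pi$. This function is known, is bounded by $\Lambda^p$, and depends only on small vertices.

Let $\cT$ contain the indicators of all events concerning a single small vertex, and all functions $x\mapsto\Psi(o(x))$ whose entries are chosen as follows.
\begin{itemize}
\item An entry corresponding to $f_v(X^i)$ or $f'_v(X^i)$ is an arbitrary function of the coordinates in the small set $\{u\in\fa(v):i_u=0\}$, with values among the multiples of $1/T$ in $[0,\Lambda]$. There are at most $(\Lambda T+1)^{\bar D}$ choices.
\item An entry corresponding to $g(X^i)$ is the rounded value of $g$, with the coordinates $u$ for which $i_u\ne0$ held at arbitrary levels. There are at most $\bar D^p$ choices.
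\end{itemize}
There are at most $(2p+1)(mT+1)^p$ entries, which gives the bound on $\log\#\cT$.

Given $M$, let $\lambda_v$ be the marginal law of $X_v$ if $v\notin\bA$, and the uniform law if $v\in\bA$. By \eqref{eq:model}, $P_v$ has a density $f_v$ with respect to $\lambda_v$ with values in $[1/\Lambda,\Lambda]$. Integrating out the non-ancestors of $Y$ in $\G^\pi$ gives
\[
\chi_\pi(M)=\int g\prod_{v\in\bW}f_v\ d\Big(\bigotimes_v\lambda_v\Big).
\]
Define $\lambda'_v$ and $f'_v$ from $M'$ in the same way. Let $\mu_v$ be a maximal coupling of $\lambda_v$ and $\lambda_v'$ if $v$ is small, and their product otherwise. Regard $f_v$ and $g$ as functions of the first components, and $f'_v$ as a function of the second components. This defines a pair $\theta$.

Let $\epsilon=\|P_M-P_{M'}\|_\cT$. Because $\cT$ contains the indicators, the event that the two components differ at some small vertex has $\mu$-probability at most $p\epsilon$. All the integrands are bounded by $C$. Hence
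\[
\chi_\pi(M)-\chi_\pi(M')\le a(\theta)+C\epsilon .
\]
By Lemma \ref{lem:psi}, there are values of the draws with indices $1,\dots,mT$ for which
\[
a(\theta)\le C\int(Q_\bV-Q'_\bV)(x)\,\Psi(O_{mT}(x))\,d\mu(x)+C\eta.
\]
The function $\Psi(O_{mT}(x))$ depends only on small vertices. Where the two components agree at all of them, it coincides with a member of $\cT$. The integral is therefore at most $C\epsilon$. Exchanging $M$ and $M'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{theo:main}]
The bound is trivial if $n<\bar D$. Otherwise take $T=\lfloor(n/\bar D)^{1/(p+2)}\rfloor$. Let $\mathbb P_n$ be the empirical law. Choose $\widehat M\in\cM$ that minimizes $\|P_{\widehat M}-\mathbb P_n\|_\cT$ to within $1/n$, and put $\widehat\chi=\chi_\pi(\widehat M)$. The maximal inequality for finitely many bounded averages gives
\[
E\|\mathbb P_n-P_M\|_\cT\le2\delta+C(T^{p+1}\bar D/n)^{1/2}\le2\delta+CT^{-1/2}.
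\]
Moreover, $\|P_{\widehat M}-P_M\|_\cT\le2\|\mathbb P_n-P_M\|_\cT+1/n$. By Lemma \ref{lem:class}, the risk is at most $C(\delta+\eta)$, and $\eta\le C(\bar D/n)^\gamma$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:char}: the lower bound}

A reflexive and symmetric relation $\sim$ on an index set is a \emph{dependency graph} for a family of random variables if any two sets of indices with no related pair between them give independent subfamilies.

\begin{lemma}\label{lem:prior}
Suppose there is a hedge at a finite level $t$, and let $q=2p\Lambda^p/t$. There are a deterministic policy $\pi$, a finite probability space $(\cX,\mu)$ with a relation $\sim$, and two random networks $M^0,M^1\in\cM$, whose joint laws $P^0,P^1$ of all the variables live on $\cX$, such that for $i=0,1$:
\begin{enumerate}
\item $EP^0=EP^1$ and $P^i\le\Lambda^p\mu$;
\item $\sim$ is a dependency graph for $\{P^i(x)\}_{x\in\cX}$, and $\mu\{x':x'\sim x\}\le q$ for all $x$;
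\item $E\chi_\pi(M^1)-E\chi_\pi(M^0)\ge c$ and $\var\chi_\pi(M^i)\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\bR,\bF)$ be the hedge.

\medskip\noindent\emph{Signs and addresses.} Give each hidden variable $2t$ levels. If $v\notin\bA$ has $\ell$ levels, identify $2\lfloor\ell/2\rfloor$ of them with pairs formed by a sign $\xi_v\in\{-1,1\}$ and an address in $\{1,\dots,\lfloor\ell/2\rfloor\}$, and let $\mu_v$ be uniform on these. A level left over has probability zero, and as a parent value it is treated like some other level. For the outcome take $\xi_Y=2X_Y-1$. Split the levels of each treatment into two non-empty groups, with signs $-1$ and $1$ and a constant address. Let $\mu_A$ give mass $1/2$ to each group, spread uniformly. Put $\mu=\bigotimes_v\mu_v$.

\medskip\noindent\emph{The policy and a baseline network.} For each ancestor $u\ne Y$ of $Y$ in $\G^\pi$, choose a child $u^+$ in $\G^\pi$ that is also an ancestor of $Y$. Let $\bU$ be the set of vertices on the resulting paths from $\bR$ to $Y$. For $v\in\bV$ define
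\[
\zeta_v=\xi_v\prod_{u\in\bU\setminus\{Y\}:\ u^+=v}\xi_u .
\]
Since $\G^\pi$ is acyclic, the $\zeta_v$ are independent uniform signs under $\mu$. Also, $\prod_{v\in\bU}\zeta_v=\xi_Y$. If $v\notin\bA$, then $\zeta_v$ involves only signs in $\fa(v)$.

Choose one level of $A$ from each group, and let $\pi_A$ assign the one that makes $\zeta_A=1$. This rule depends only on $x_{\bL_A}$. It gives $\xi_A$ the density $1+\zeta_A$ with respect to a uniform sign. If $\bL_A$ is empty, it assigns a fixed level, which we may choose freely. The baseline densities with respect to $\mu_v$ are $f_v^0=1+\zeta_v/4$ for $v\in\bU\setminus(\bR\cup\bA)$, and $f^0_v=1$ otherwise.

\medskip\noindent\emph{Perturbations.} Let $\bE$ be $\bF$ or $\bR$, and fix a spanning tree of $\cH_t[\bE]$. For an edge $e=\{u,v\}$ of the tree put $\bS_e=\fa(u)\cap\fa(v)$. Consider a function
\begin{equation}\label{eq:form}
h=\sum_{j=1}^J\prod_{v\in\bE}h_{v,j},\qquad J\le2^p,
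\end{equation}
where each $h_{v,j}$ is $\xi_v$ times a function of the signs in $\pa(v)$ that is bounded by one in absolute value. Let the $\sigma_{e,j}$ be independent, uniformly random functions from the address vectors of $\bS_e$ to $\{-1,1\}$. With $\rho=2^{-p-2}$, define
\[
f_v=f_v^0+\rho\sum_{j=1}^Jh_{v,j}\prod_{e\ni v}\sigma_{e,j}\quad(v\in\bE),\qquad f_v=f_v^0\quad(v\notin\bE).
\]
Each $f_v$ depends only on $x_{\fa(v)}$, lies in $[1/2,3/2]$, and averages to one over $\xi_v$. As $\Lambda\ge4d_A\ge8$, these densities define a network in $\cM$.

Expand a product of the $f_v$ at a fixed point $x$. A term has non-zero mean only if each $\sigma_{e,j}$ occurs an even number of times. Since the tree is connected, the term then uses the perturbation either at no vertex, or at every vertex of $\bE$ with a common $j$. Thus, for $\bS\subset\bV$,
\begin{equation}\label{eq:mean}
E\prod_{v\in\bS}f_v=\prod_{v\in\bS}f_v^0+1\{\bE\subset\bS\}\,\rho^{\#\bE}\,h\prod_{v\in\bS\setminus\bE}f^0_v .
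\end{equation}

For $M^1$ take $\bE=\bR$ and $h=\rho^{\#\bF-\#\bR}\prod_{v\in\bR}\zeta_v$, which has the form \eqref{eq:form}. For $M^0$ take $\bE=\bF$ and
\[
h=\prod_{v\in\bR}\zeta_v\prod_{v\in\bF\setminus\bR}f^0_v .
\]
We check that this also has the form \eqref{eq:form}. It is a sum of at most $2^p$ monomials in the signs, with coefficients in $[0,1]$. Each sign that occurs belongs to the family of a vertex of $\bF$. A vertex $r\in\bF$ with no child in $\bF$ lies in $\bR$, so $\xi_r$ occurs exactly once in each monomial. Each monomial is therefore $\prod_{v\in\bF}\xi_v$ times a product of signs of vertices that have a child in $\bF$. Assigning each of these signs to one such child gives \eqref{eq:form}.

\medskip\noindent\emph{Verification.} By \eqref{eq:mean} with $\bS=\bV$, both $EP^0$ and $EP^1$ have density
\[
\prod_{v\in\bV}f^0_v+\rho^{\#\bF}\prod_{v\in\bR}\zeta_v\prod_{v\notin\bR}f^0_v .
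\]
This proves 1).

Let $x\sim x'$ if $x$ and $x'$ have the same addresses on $\bS_e$ for some edge $e$ of either tree. Unrelated points involve different values of the functions $\sigma_{e,j}$, so $\sim$ is a dependency graph. Each $\bS_e$ has at least $t/\Lambda^p$ address vectors, and there are at most $2p$ edges. This proves 2).

For 3), use \eqref{eq:mean} with $\bS=\bV\setminus\bA$. This set contains $\bR$ but not $\bF$. Hence
\begin{align*}
E\chi_\pi(M^1)-E\chi_\pi(M^0)&=\rho^{\#\bF}\int\frac{1+\prod_{v\in\bU}\zeta_v}{2}\prod_{v\in\bR}\zeta_v\prod_{v\in\bU\setminus(\bR\cup\bA)}\Big(1+\frac{\zeta_v}4\Big)\prod_{A\in\bA}(1+\zeta_A)\,d\mu\\
&=\tfrac12\,\rho^{\#\bF}\,4^{-\#\{\bU\setminus(\bR\cup\bA)\}}\ \ge\ c.
\end{align*}
Under the policy the addresses remain independent and uniform. So $\chi_\pi(M^i)$ is an average, over address vectors, of random variables in $[0,1]$. Two of these are independent unless their address vectors are related. The variance is therefore at most $q$.
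\end{proof}

The next lemma uses the tree bound of \citet[Section 9]{fmn}. If bounded random variables $Y_x$ have dependency graph $\sim$, their joint cumulants satisfy
\begin{equation}\label{eq:tree}
|\cum(Y_{x_1},\dots,Y_{x_j})|\le2^{j-1}\,\mathrm{ST}(x_1,\dots,x_j)\prod_{l=1}^j\|Y_{x_l}\|_\infty,
\end{equation}
where $\mathrm{ST}$ is the number of trees on $\{1,\dots,j\}$ all of whose edges $\{l,l'\}$ satisfy $x_l\sim x_{l'}$.

\begin{lemma}\label{lem:mask}
Let $P^0,P^1$ satisfy 1) and 2) of Lemma \ref{lem:prior}. Suppose that $n^2q\le c$ or $nq\log^4(2n)\le c\,\delta$. There are random laws $\widetilde P^i=(1-\delta)P^i+\delta P^{\dagger i}$ such that the mixtures $E(\widetilde P^0)^{\otimes n}$ and $E(\widetilde P^1)^{\otimes n}$ are within total variation distance $1/10$.
\end{lemma}

\begin{proof}
If $n^2q\le c$, take $\widetilde P^i=P^i$. The two mixtures give the same probability to every sample that contains no two related points. Under either mixture, the remaining samples have probability at most $n^2\Lambda^pq\le1/10$.

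Assume now the second condition, and let $N=100n$. Consider the Banach algebra of power series in $(z_x)_{x\in\cX}$, with norm the sum of the absolute values of the coefficients. The norm of the difference of two probability generating functions is twice the total variation distance. Put $u_x=z_x-1$, so that $\|u_x\|=2$. The counts of a Poisson process with random intensity $NP^i$ have generating function $L_i=E\exp\{N\sum_xP^i(x)u_x\}$.

\medskip\noindent\emph{Step 1: cumulants.} Apply \eqref{eq:tree} and sum over each of the $j^{j-2}$ trees, starting from its leaves. This gives
\[
\frac{N^j}{j!}\sum_{x\in\cX^j}\big|\cum\{P^i(x_1),\dots,P^i(x_j)\}\big|\le\frac{N^j}{j!}\,2^{j-1}j^{j-2}\Lambda^{pj}q^{j-1}\le e\Lambda^pN\,(2e\Lambda^pNq)^{j-1}.
\]
As $Nq$ is small, the cumulant series of $\log L_i$ converges in the algebra, and its exponential is $L_i$ by analytic continuation. The first cumulants agree for $i=0,1$. Hence, with $r=CNq$,
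\begin{equation}\label{eq:log}
L_1=L_0\exp\Big(\sum_{j\ge2}\sum_{x\in\cX^j}b_x\,u_{x_1}\cdots u_{x_j}\Big),\qquad\sum_{x\in\cX^j}|b_x|\le Nr^{j-1}.
\end{equation}

\medskip\noindent\emph{Step 2: replacing monomials by exponentials.} By Markov's inequality for polynomials, $|\varphi'(0)|\le K\sup_{[0,1]}|\varphi|$ for all $\varphi$ of degree at most $\ell$, where $K=2\ell^2$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\beta$ on $[0,1]$, of total variation at most $K$, with $\int\lambda^l\,d\beta(\lambda)=1\{l=1\}$ for $0\le l\le\ell$. Put $\widehat u_x=\int e^{\lambda u_x}d\beta(\lambda)$. For $\ell=\lceil C\log(2n)\rceil$,
\[
\|\widehat u_x-u_x\|\le K\sum_{l>\ell}\frac{2^l}{l!}\le\frac1{100N}.
\]
Our assumption, with $c$ small enough, gives $K^2r\le\delta/600$. Replacing every $u_x$ by $\widehat u_x$ changes the exponent in \eqref{eq:log} by at most
\[
\sum_{j\ge2}Nr^{j-1}\,\frac{j\,3^{j-1}}{100N}\le\frac1{100}
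\]
in norm. Since $\beta$ has total mass zero,
\[
\widehat u_{x_1}\cdots\widehat u_{x_j}=\int\big(e^{\lambda_1u_{x_1}+\dots+\lambda_ju_{x_j}}-1\big)\,d\beta^{\otimes j}(\lambda).
\]
The new exponent therefore equals $\int(e^{\langle y,u\rangle}-1)\,d\nu(y)$ for a finite signed measure $\nu$ on $[0,\infty)^\cX$. Writing $|y|=\sum_xy_x$, we have
\begin{equation}\label{eq:mass}
\int|y|\,d|\nu|(y)\le\sum_{j\ge2}jK^jNr^{j-1}\le6NK^2r\le\frac{\delta N}{100}.
\end{equation}

\medskip\noindent\emph{Step 3: the contamination.} Let $\nu_0$ and $\nu_1$ be the positive and negative parts of $\nu$. Let $I^i\in[0,\infty)^\cX$ be the sum of the points of a Poisson process with intensity $\nu_i$, independent of $P^i$. The counts of a Poisson process with random intensity $NP^i+I^i$ have generating function
\[
\Gamma_i=L_i\exp\int(e^{\langle y,u\rangle}-1)\,d\nu_i(y).
\]
By Step 2, $\Gamma_1=\Gamma_0e^{H}$ with $\|H\|\le1/100$. Since $\|\Gamma_0\|=1$, the two laws of the counts are within total variation distance $0.01$.

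Define $\widetilde P^i=(NP^i+I^i)/(N+|I^i|)$ if $|I^i|\le\delta N$, and $\widetilde P^i=P^i$ otherwise. This has the required form. By \eqref{eq:mass}, the second case has probability at most $0.01$. By Chebyshev's inequality, the process has fewer than $n$ points with probability at most $0.011$. If it has at least $n$ points, then $n$ of them, chosen at random without replacement, form an independent sample from the normalized intensity. The two mixtures are thus within distance $0.01+2(0.01+0.011)<1/10$.
\end{proof}

\begin{proof}[Proof of parts 2) and 3) of Theorem \ref{theo:main}]
For small $c$, either condition in part 2) forces $D>1$, so there is a hedge at level $t=D$. Apply Lemmas \ref{lem:prior} and \ref{lem:mask}, and discard the hidden coordinates. Let $\chi^i=E\chi_\pi(M^i)$, and let $E_i$ denote expectation under the $i$th mixture. An estimator with worst case risk $\varrho$ satisfies $E_i|\widehat\chi-\chi^i|\le\varrho+q^{1/2}$. On the other hand,
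\[
E_0|\widehat\chi-\chi^0|+E_1|\widehat\chi-\chi^1|\ge0.9\,(\chi^1-\chi^0).
\]
The difference $\chi^1-\chi^0$ is bounded below by a constant. Either condition makes $q^{1/2}$ smaller than a quarter of that constant, once $c$ is small enough. This proves part 2).

If $D=\infty$, use a hedge at level $\infty$ in the construction of Lemma \ref{lem:prior}. Each $\bS_e$ now contains a hidden vertex. Let the address of that vertex be a list of independent uniform signs, and let the $\sigma_{e,j}$ be distinct entries of these lists. Then \eqref{eq:mean} holds with the expectation replaced by the average over the hidden addresses. We obtain two non-random networks with the same observable law and different values, which proves part 3).
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:root}]
Write $Z=(Z_1,\dots,Z_k)$, and let $p_i$ be the law of $Z_i$. Since $A$ and the $Z_i$ are mutually independent,
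\[
\chi_\pi=\sum_{b_1,b_2}P(Y=1\mid b_1,b_2)\frac{\vartheta(b_1,b_2)}{P(A=1)},\qquad
\vartheta(b_1,b_2)=\sum_z\frac{P(z,A=1,b_1)\,P(z,b_2)}{\prod_ip_i(z_i)}.
\]
The factors other than $\vartheta$ can be estimated by frequencies in a table of fixed size. Rare cells do no harm, because overlap gives $\vartheta(b_1,b_2)/P(A=1)\le\Lambda P(b_1,b_2)$.

To estimate $\vartheta$, split the sample into three equal parts. Let $r=n^{-5/6}$, and let $\widetilde p_i$ be the maximum of $r$ and the frequency of $Z_i$ in the first part. As $k\ge3$, we have $d=o(n^{2/3})$. By Bernstein's inequality, $\widetilde p_i/\max(p_i,r)\to1$ in probability, uniformly over levels. Now average
\[
1\{Z=Z',\,A=1,\,B_1=b_1,\,B_2'=b_2\}\Big/\prod_i\widetilde p_i(Z_i)
\]
over all pairs formed by an observation from the second part and an observation, marked with primes, from the third. Condition on the first part. The bias is $o(1)+O(kdr)=o(1)$. The summand has second moment $O(d^k)$, and its mean given either observation is $O(1)$. The variance is therefore $O(1/n+d^k/n^2)=o(1)$.
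\end{proof}

\subsection{Proofs of results in Section \ref{sec:adj}}

\begin{proof}[Proof of Proposition \ref{prop:adj}]
The bound on $d_*$ holds because $\bL\subset\bZ$. For the bound on $D$ we may assume that $\bZ$ is minimal. Remove from $\G$ the first edge of each directed path from $A$ to $Y$, and restrict to the ancestors in $\G$ of $\{A,Y\}\cup\bL$. Write $\fa^-$ for the families in the resulting DAG, and $\cH^0$ for its moral graph. By \cite{zander} and \cite{ssr}, $\bZ$ separates $A$ from $Y$ in $\cH^0$ and contains no vertex of a directed path from $A$ to $Y$.

Let $\mathbf C$ be the connected component of $A$ after $\bZ$ is removed from $\cH^0$. Call $v$ \emph{near} if $\fa^-(v)$ meets $\mathbf C$. Families are complete in $\cH^0$, so in that case $\fa^-(v)\subset\mathbf C\cup\bZ$.

Let $(\bR,\bF)$ be a hedge at level $t$. All vertices of $\bF$ are ancestors of $\{Y\}\cup\bL$ in $\G$. The set $\bF$ contains $A$, which is near, and a child $B$ of $A$. As $\bL$ contains no descendant of $A$, the vertex $B$ is an ancestor of $Y$. A directed path from $B$ to $Y$ avoids $\bZ$ and is present in $\cH^0$. Hence $B\notin\mathbf C\cup\bZ$, and $B$ is not near. Since $\bF$ is connected, some edge of $\cH_t$ joins a near vertex $u\in\bF$ to a vertex $v\in\bF$ that is not near. Then $\fa^-(u)\cap\fa^-(v)\subset\bZ$, so $\fa(u)\cap\fa(v)\subset\bZ\cup\{A\}$ and $t\le d_A\,d(\bZ)$.
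\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balance}]
Let $Z=X_{\pa(A)}$ and $b_M(z)=E(Y\mid A=a,Z=z)$, so that $\chi_\pi(M)=Eb_M(Z)$. With the densities from the proof of Lemma \ref{lem:class}, $b_M$ is the ratio of the integrals of $x_Y\prod_{v\ne A}f_v$ and $\prod_{v\ne A}f_v$ over the coordinates outside $\fa(A)$, at $x_A=a$. The denominator is at least $\Lambda^{-p}$.

As a function of $z$, each $f_v$ depends only on the coordinates in $\fa(v)\cap\pa(A)$, and is $\Lambda$ times a convex combination of indicators. After division by $\Lambda^p$, both integrals thus lie in the convex hull of a fixed class of at most $2^{pD_0}$ products of indicators. This hull has Rademacher complexity at most $C(D_0/n)^{1/2}$. By the contraction principle \citep{ledoux}, applied to the reciprocal and to the squares in $4xy=(x+y)^2-(x-y)^2$, the same bound holds for $\mathcal B=\{b_M:M\in\cM\}$.

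Choose weights $\omega_i\in[0,\Lambda]$ that minimize
\[
\sup_{b\in\mathcal B}\Big|\frac1n\sum_{i=1}^n\big(\omega_i1\{A_i=a\}-1\big)\,b(Z_i)\Big|,
\]
and let $\widehat\chi=n^{-1}\sum_i\omega_i1\{A_i=a\}Y_i$. The inverse propensity weights are feasible. By symmetrization and contraction, the minimum therefore has mean at most $C(D_0/n)^{1/2}$. The error of $\widehat\chi$ is bounded by this minimum plus the absolute values of
\[
\frac1n\sum_i\omega_i1\{A_i=a\}\{Y_i-b_M(Z_i)\}\qquad\text{and}\qquad\frac1n\sum_ib_M(Z_i)-\chi_\pi(M).
\]
The weights depend only on the $(A_i,Z_i)$, so both terms have second moment at most $C/n$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:alg}}\label{sec:pfalg}

\begin{proof}[Proof of Proposition \ref{prop:algo}]
1) When the inner loop ends, $\bF$ is connected in $\cH_t$, and each of its vertices has a directed path to $\bR$ within $\bF$. If $\bF$ contains a treatment, then $(\bR,\bF)$ is a hedge.

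Conversely, let $(\bR_0,\bF_0)$ be a hedge, and let $\bR$ be the component of $\cH_t[\bW]$ that contains $\bR_0$. The set $\bF_0\cup\bR$ is connected, and each of its vertices has a directed path to $\bR$ within it. The inner loop for $\bR$ never removes a vertex of this set, so the algorithm returns \texttt{true}.

There are at most $p$ components and $p$ rounds for each, and a round costs $\mathcal O(p^2)$. A hedge at one level is a hedge at all lower levels. So $D$, and likewise $\kappa$, can be found by binary search over the at most $p^2$ weights.

2) If there is no hedge, the final set $\bF$ for the component $\bR$ contains no treatment. Its directed paths to $\bR$ are then paths of $\G^\pi$, so $\bF\subset\bW$. As $\bF$ is connected and contains $\bR$, we have $\bF=\bR$. Finally, passing to the ancestors of $\bR$ in $\G[\bF]$ amounts to deleting the other vertices in reverse topological order, and each of them has no child in the current set when it is deleted.
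\end{proof}

\end{document}
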